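# Thomason model structures on operads and their algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the enriched Thomason model structure on 2-categories extends to operads. For a single-colored operad $T$ in small categories, the category of $\mathsf{Cat}$-enriched colored operads over $T$ has a model structure with the Dwyer–Kan equivalences if and only if $T$ is $\Sigma$-free or has no constants. In that case it has a proper one, Quillen equivalent to its simplicial counterpart. Thus nonsymmetric and reduced operads admit such model structures, whereas symmetric operads do not. We also show that strict 3-categories do not, and we give an exact criterion for algebras over a single-colored operad.

**Contents**

1. Introduction
2. The Thomason adjunction and cell attachments
3. Operadic properties of the Thomason adjunction
4. Nonexistence of model structures
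5. Main theorems

## 1. Introduction

Thomason [1980] made the category $\mathsf{Cat}$ of small categories into a model category, Quillen equivalent to simplicial sets through the functor $R=\mathrm{Ex}^2\mathrm N$ (see Cisinski [1999.b] for a correction). Pavlov [2022.b] applied $R$ to hom-objects. He obtained a left proper model structure on small 2-categories that is Quillen equivalent to the model structure of Bergner [2007.a] on simplicial categories.

Pavlov [2022.b, §5] leaves open whether this extends to nonsymmetric operads, to reduced symmetric operads, or to algebras over operads. For algebras, Lenz [2022.a, Introduction] raises the question of whether any model structure has the Thomason weak equivalences. In simplicial sets all these model structures exist. We show that in $\mathsf{Cat}$ only some of them do.

An *operad* is a small colored symmetric operad, and $\mathsf{Op}_{\mathcal V}$ is the category of operads enriched in $\mathcal V$. A *constant* is an operation without inputs. An operad is *$\Sigma$-free* if no operation is fixed by a nontrivial permutation of its inputs. A morphism in $\mathsf{Op}_{\mathsf{Cat}}$ is a *Dwyer–Kan equivalence* if its nerve is a Dwyer–Kan equivalence of simplicial operads.

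**Theorem 1.1.** (Theorem 5.1.) Let $T$ be a single-colored operad in $\mathsf{Cat}$. The category $\mathsf{Op}_{\mathsf{Cat}}/T$ admits a model structure whose weak equivalences are the Dwyer–Kan equivalences if and only if $T$ is $\Sigma$-free or has no constants. In that case it has a proper combinatorial model structure transferred along
$$R:\mathsf{Op}_{\mathsf{Cat}}/T\to\mathsf{Op}_{\mathsf{sSet}}/RT,$$
and $R$ is a right Quillen equivalence.

The main cases are the following.

- The operad $T=\eta$, whose only operation is the identity, gives 2-categories. We recover Pavlov's theorem, together with right properness and a description of all fibrations.
- The associative operad gives nonsymmetric operads.
- The nonunital commutative operad gives symmetric operads without constants. The other meaning of "reduced" is treated in Proposition 5.3.
- The commutative operad gives all symmetric operads, which therefore admit no such model structure.
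- The Barratt–Eccles operad gives a proper model category of $\mathsf{Cat}$-enriched operads that models all $\infty$-operads (Corollary 5.2).

For an operad $O$, let $O_*$ be the universal operad under $O$ whose category of constants is terminal in each color. Write $\mathcal M[W^{-1}]$ for the $\infty$-categorical localization of a category at its weak equivalences.

**Theorem 1.2.** (Theorem 5.4.) Let $O$ be a single-colored operad in $\mathsf{Cat}$, and equip the category $\mathsf{Alg}_O$ of its algebras in $\mathsf{Cat}$ with the Thomason weak equivalences.

(a) The nerve induces an equivalence $\mathsf{Alg}_O[W^{-1}]\to\mathsf{Alg}_{\mathrm NO}[W^{-1}]$ if and only if $O$ is $\Sigma$-free. Otherwise $\mathsf{Alg}_O[W^{-1}]$ does not even have finite colimits.

(b) The category $\mathsf{Alg}_O$ admits a model structure with these weak equivalences if and only if $O_*$ is $\Sigma$-free. In that case the Thomason model structure transfers to $\mathsf{Alg}_O$, and the result is Quillen equivalent to $\mathsf{Alg}_{\mathrm NO}$.

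In particular, braided, symmetric, and iterated monoidal categories have Thomason model structures (Example 5.5). The positive parts of both theorems hold for any set of colors. The negative parts of Theorem 1.2 hold for *connected* colored operads (Definition 4.4). We give no criterion for the remaining colored operads, and Proposition 5.7 shows that (a) fails for some of them.

Finally, the passage from categories to 2-categories cannot be repeated.

**Theorem 1.3.** (Theorem 5.6.) For $n\ge3$, there is no model structure on strict $n$-categories whose weak equivalences are the iterated Dwyer–Kan equivalences built from Thomason weak equivalences.

The positive results come from an explicit description of a cell attachment (Proposition 2.7). The negative results come from a cohomology class of a torus. In any category with a cyclically symmetric operation, this class is lost after finitely many iterations of the operation. In the free algebra on a sufficiently fine grid, it survives for any prescribed number of iterations.

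### Previous work

Raptis [2010.a] showed that the Thomason model structure is not cartesian. Pavlov [2022.b] showed that no model structure with the same weak equivalences is cartesian. General admissibility theorems, such as those of Pavlov–Scholbach [2018], therefore do not apply. Our proofs do not use the results of Pavlov [2022.b].

Thomason [1995] and Mandell [2010.b] compared symmetric monoidal categories with connective spectra and $E_\infty$-spaces. Fiedorowicz–Stelzer–Vogt [2013.b, 2016.a] proved the corresponding equivalence of homotopy categories for every single-colored $\Sigma$-free operad, without constructing model structures. Thus the "if" part of Theorem 1.2(a), on homotopy categories, is theirs. They also observe that the nerve does not commute with nonfree quotients. The category used in Proposition 2.7 is a relative of the homotopy colimits of algebras in Thomason [1982] and Fiedorowicz–Stelzer–Vogt [2013.b].

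Cisinski–Moerdijk [2013.a] constructed the model structure on simplicial operads and obtained proper model categories by slicing over $\Sigma$-free operads. We borrow that idea. The filtration of Lemma 2.5 is that of Elmendorf–Mandell [2006], and alternating trees like those of Lemma 3.6 are used by Batanin–Berger [2017]. Constants produce symmetric powers in an example of Dwyer, recorded by Hackney–Robertson–Yau [2016.b], which shows that simplicial operads are not left proper. We use constants in the same way.

Ara–Maltsiniotis [2014] constructed a Thomason model structure on 2-categories that models spaces. A preprint of OpenAI [2026] extends it to strict $n$-categories for all $n$. Those weak equivalences are detected by the Street nerve and differ from the ones in Theorem 1.3.

### Prerequisites

We use the following standard material.

- Model categories and the gluing lemma for simplicial sets: Hovey [1999.a], Hirschhorn [2003.a].
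- Locally presentable categories and the adjoint functor theorem: Adámek–Rosický [1994].
- Colored operads and enveloping operads: Berger–Moerdijk [2007.b, 2009], Pavlov–Scholbach [2018].
- The fact that $\mathcal M[W^{-1}]$ has finite colimits for every model category $\mathcal M$: Cisinski [2019, §7.5].

## 2. The Thomason adjunction and cell attachments

This section computes the homotopy type of a cell attachment in a form that applies to both algebras and operads. Throughout, $\mathcal V$ is $\mathsf{Cat}$ or $\mathsf{sSet}$. A *point* of an object of $\mathcal V$ is an object of a category or a vertex of a simplicial set.

Recall the Quillen equivalence $\mathrm{cSd}^2\dashv R=\mathrm{Ex}^2\mathrm N$ of Thomason [1980]. A functor is a weak equivalence if its nerve is one. Every small category receives a functorial weak equivalence from a poset, since cofibrant categories are posets (Thomason [1980, Proposition 5.7]).

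**Remark 2.1.** The functors $\mathrm N$ and $R$ preserve limits, coproducts, and filtered colimits. There is a natural weak equivalence $\mathrm N\to R$, bijective on vertices. The unit $K\to R\,\mathrm{cSd}^2K$ is always a weak equivalence. Weak equivalences in $\mathcal V$ are closed under finite products, coproducts, and filtered colimits. If a group $G$ acts freely on the objects of a category $C$, then $\mathrm N(C/G)=(\mathrm NC)/G$, and $C\to C/G$ induces isomorphisms of slice categories.

We use the transfer theorem in the following form.

**Proposition 2.2.** Let $\mathcal M$ be a right proper combinatorial model category whose weak equivalences are closed under filtered colimits. Let $\mathcal N$ be locally presentable, and let $R:\mathcal N\to\mathcal M$ preserve filtered colimits and have a left adjoint $L$. Define the weak equivalences and fibrations of $\mathcal N$ by applying $R$.

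(a) Suppose that every cobase change of $L(j)$ is a weak equivalence, for every generating acyclic cofibration $j$. Then $\mathcal N$ is a right proper combinatorial model category. If also the unit $Y\to RLY$ is a weak equivalence for all cofibrant $Y$, then $L\dashv R$ is a Quillen equivalence.

(b) Suppose that $Q\to\mathrm{id}_{\mathcal M}$ is a natural weak equivalence and that the unit of every $QY$ is a weak equivalence. Then $R$ induces an equivalence $\mathcal N[W^{-1}]\to\mathcal M[W^{-1}]$.

*Proof.* For (a), see Hirschhorn [2003.a, Theorem 11.3.2] and Hovey [1999.a, Corollary 1.3.16]. Right properness holds because $R$ preserves pullbacks.

For (b), the natural weak equivalences $Y\leftarrow QY\to RLQY$ show that $LQ$ preserves weak equivalences. The natural map $LQRX\to X$ is a weak equivalence by the 2-out-of-3 property applied to $QRX\to RLQRX\to RX$. Thus $LQ$ is a homotopy inverse of $R$. ∎

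Recall Thomason's Dwyer maps, in the case of posets.

**Definition 2.3.** (Thomason [1980, Definition 4.1].) A *Dwyer pair* is a poset $B$ with a downward closed subset $A$ such that, for every $b\in B$, the set $\{a\in A:a\le b\}$ is empty or has a largest element $r(b)$.

If $J\subset K$ are subcomplexes of a standard simplex, then $\mathrm{cSd}^2J\subset\mathrm{cSd}^2K$ is a Dwyer pair. Indeed, $\mathrm{cSd}^2K$ is the poset of nonempty chains of faces of $K$, and $r$ deletes from a chain the faces that are not in $J$.

**Definition 2.4.** Let $J\in\mathcal V$. A *$J$-sequence* is a functor $M$ from finite sets and bijections to $\mathcal V$, together with substitution maps
$$M(S)\times J^{S\setminus S'}\to M(S'),\qquad(e,a)\mapsto e\cdot a\qquad(S'\subset S).$$
These are natural in bijections, are identities for $S'=S$, and are compatible with chains of inclusions. The sequence is *free* if each $\mathrm{Aut}(S)$ acts freely on the points of $M(S)$.

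For $J\subset K$, let $M\otimes_JK$ be the universal object $Z$ with maps $g_S:M(S)\times K^S\to Z$ that are invariant under bijections and satisfy
$$g_S(e,(k,a))=g_{S'}(e\cdot a,k)\qquad\text{on }M(S)\times K^{S'}\times J^{S\setminus S'}.\tag{1}$$

We write $M(n)$ for $M(\{1,\dots,n\})$.

**Lemma 2.5.** Let $J\subset K$ and $J'\subset K'$ be simplicial sets, let $M$ be a free $J$-sequence, and let $M'$ be a free $J'$-sequence. Compatible weak equivalences $J\to J'$, $K\to K'$, and $M(S)\to M'(S)$ induce a weak equivalence
$$M\otimes_JK\to M'\otimes_{J'}K'.$$
In particular, if $J\subset K$ is a weak equivalence, then so is $M(\emptyset)=M\otimes_JJ\to M\otimes_JK$.

*Proof.* Substituting all coordinates that lie in $J$ identifies the $q$-simplices of $M\otimes_JK$ with
$$\coprod_{n\ge0}M(n)_q\times_{\Sigma_n}(K_q\setminus J_q)^n.\tag{2}$$
The summands of index at most $n$ form a simplicial subset $F_n$. Let $\partial K^n\subset K^n$ consist of the tuples with some coordinate in $J$. Then $F_{n-1}\to F_n$ is a cobase change of the monomorphism
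$$M(n)\times_{\Sigma_n}\partial K^n\to M(n)\times_{\Sigma_n}K^n.$$

The map $\partial K^n\to\partial K'^n$ is a weak equivalence, by the gluing lemma and induction on $n$. Quotients by free actions preserve equivariant weak equivalences. Hence the gluing lemma shows inductively that each $F_n\to F'_n$ is a weak equivalence. Now pass to the union. ∎

Recall that a *sieve* is a full subcategory that contains the source of every morphism whose target it contains. A *cosieve* is defined dually.

**Lemma 2.6.** Let $f:C\to P$ be a functor, let $P_0\subset P$ be a sieve with complement $P_1$, and put $C_i=f^{-1}(P_i)$. Suppose that $C_1\to P_1$ is an isomorphism and that $C_0/y\to P_0/f(y)$ is a weak equivalence for every $y\in C_1$. Then
$$\mathrm NP_0\sqcup_{\mathrm NC_0}\mathrm NC\to\mathrm NP$$
is a weak equivalence.

*Proof.* A simplex of $\mathrm NP$ is a chain in $P_0$ followed by a chain in $P_1$. Thus $\mathrm NP$ is built from $\mathrm NP_0$ as follows. For each nondegenerate simplex $y_0\to\dots\to y_l$ of $\mathrm NP_1$, in order of increasing $l$, attach the join $\mathrm N(P_0/y_0)\star\Delta^l$ along $\mathrm N(P_0/y_0)\star\partial\Delta^l$.

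The same description applies to $\mathrm NC$. So the pushout is built from $\mathrm NP_0$ in the same way, with $C_0/y_0$ in place of $P_0/y_0$. Joins preserve weak equivalences, and the claim follows from the gluing lemma by induction on $l$. ∎

The next proposition takes the place of the pushout product axiom.

**Proposition 2.7.** If $A\subset B$ is a Dwyer pair and $M$ is a free $A$-sequence in $\mathsf{Cat}$, then the canonical map
$$\mathrm NM\otimes_{\mathrm NA}\mathrm NB\to\mathrm N(M\otimes_AB)$$
is a weak equivalence.

*Proof.* Put $V=B\setminus A$, and let $B'\subset B$ be the domain of $r$. Both subsets are upward closed. The map $r:B'\to A$ is monotone, satisfies $r(b)\le b$, and is the identity on $A$.

*Step 1: an explicit category.* Put $X_S=M(S)\times V^S$. For an injection $j:S'\to S$, let $X_S^j\subset X_S$ be the cosieve of pairs $(e,v)$ such that $v_s\in B'$ for all $s\notin j(S')$. For such a pair, let $v^j\in B^S$ be obtained from $v$ by applying $r$ to the coordinates outside $j(S')$. Identifying $S'$ with its image, define
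$$j^*:X_S^j\to X_{S'},\qquad j^*(e,v)=\bigl(e\cdot v^j|_{S\setminus S'},\ v|_{S'}\bigr).$$
These partially defined functors satisfy $(jk)^*=k^*j^*$, and the two sides have the same domain.

Let $\widetilde P$ have as objects the pairs $(S,x)$ with $x\in X_S$. A morphism $(S',x')\to(S,x)$ is a pair $(j,f)$ with $x\in X_S^j$ and $f:x'\to j^*x$. Composition is given by
$$(j,f)\circ(k,f')=(jk,\ k^*(f)\circ f').$$
Here $k^*(f)$ is defined because the domain of $k^*$ is a cosieve.

Call $(j,\mathrm{id})$ a *relabeling* if $j$ is bijective. Since $M$ is free, there is at most one relabeling between any two objects. Collapsing the relabelings to identities therefore gives a category $P$ and an equivalence $\widetilde P\to P$.

*Step 2: $P$ is $M\otimes_AB$.* For $b\in B^S$, put $S_b=\{s:b_s\in V\}$. Define
$$\pi_S:M(S)\times B^S\to\widetilde P,\qquad\pi_S(e,b)=\bigl(S_b,\ (e\cdot b|_{S\setminus S_b},\ b|_{S_b})\bigr).$$
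Given a morphism $(f,b\le b')$, we have $S_b\subset S_{b'}$, and $b_s\le r(b'_s)$ for $s\notin S_b$. These inequalities, together with $f$ and $b|_{S_b}\le b'|_{S_b}$, define its image, a morphism over the inclusion $S_b\subset S_{b'}$. The resulting functors to $P$ are invariant under bijections and satisfy (1).

Conversely, let functors $g_S$ with values in a category $Z$ satisfy these conditions. Put $G(S,x)=g_S(x)$. For $(j,f):(S',x')\to(S,(e,v))$, put
$$G(j,f)=g_S(\mathrm{id}_e,\ v^j\le v)\circ g_{S'}(f).$$
By (1), the functors $(e,v)\mapsto g_S(e,v^j)$ and $g_{S'}j^*$ on $X_S^j$ are equal. Hence the two factors are composable, and the left factor is natural in $(e,v)$. This naturality and the factorization $v^{jk}\le v^j\le v$ show that $G$ is a functor. It sends relabelings to identities.

A morphism $(e,b)\to(e',b')$ factors through $(e',b'')$, where $b''$ is obtained from $b'$ by applying $r$ outside $S_b$. By (1), the functor $g_S$ sends these two factors to the two factors in the definition of $G$. Thus $G\pi_S=g_S$. Finally, $\widetilde P$ is generated by relabelings and the images of the $\pi_S$, so $G$ is unique.

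*Step 3: comparison of filtrations.* Let $P_n\subset P$ be the sieve of objects with $|S|\le n$. Let $F_n$ be the filtration of $\mathrm NM\otimes_{\mathrm NA}\mathrm NB$ from Lemma 2.5. We prove by induction that $F_n\to\mathrm NP_n$ is a weak equivalence. For $n=0$ it is an isomorphism. For $n\ge1$, put
$$C=M(n)\times_{\Sigma_n}B^n,\qquad C_0=M(n)\times_{\Sigma_n}(B^n\setminus V^n).$$
Since $A$ is downward closed, $\mathrm N(B^n\setminus V^n)=\partial(\mathrm NB)^n$. The action is free, so $F_n=F_{n-1}\sqcup_{\mathrm NC_0}\mathrm NC$. By induction it suffices to apply Lemma 2.6 to $C\to P_n$ and the sieve $P_{n-1}$.

Both complements are $M(n)\times_{\Sigma_n}V^n$. Fix an object $y=(e,v)$ of this category, and put $S=\{1,\dots,n\}$. Let $\mathcal D$ be the poset of proper subsets $S'\subsetneq S$ such that $v_s\in B'$ for all $s\notin S'$. For $S'\in\mathcal D$, write $i:S'\to S$ for the inclusion. The functor
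$$P_{n-1}/y\to\mathcal D,\qquad(j,f)\mapsto\operatorname{im}j,$$
has a right adjoint, which sends $S'$ to $(i,\mathrm{id}):(S',i^*y)\to(S,y)$. Likewise, the functor
$$C_0/y\cong(M(n)/e)\times\{b\in B^n\setminus V^n:b\le v\}\to\mathcal D,\qquad(f,b)\mapsto S_b,$$
has the right adjoint $S'\mapsto(\mathrm{id}_e,v^i)$.

Both functors are therefore weak equivalences. They commute with $C_0/y\to P_{n-1}/y$, which is thus a weak equivalence too. This completes the induction, and we pass to the union over $n$. ∎

**Corollary 2.8.** Let $J\subset K$ be subcomplexes of a standard simplex, and put $A=\mathrm{cSd}^2J$ and $B=\mathrm{cSd}^2K$. Let $M$ be a free $A$-sequence in $\mathsf{Cat}$ and $M'$ a free $J$-sequence in $\mathsf{sSet}$. Suppose $M'\to RM$ is a termwise weak equivalence that is compatible with substitution along the unit $J\to RA$. Then
$$M'\otimes_JK\to R(M\otimes_AB)$$
is a weak equivalence.

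*Proof.* By Lemma 2.5 and Remark 2.1, both maps
$$M'\otimes_JK\to RM\otimes_{RA}RB\leftarrow\mathrm NM\otimes_{\mathrm NA}\mathrm NB$$
are weak equivalences. All three objects map compatibly to $R(M\otimes_AB)$. The map from the third is a weak equivalence by Proposition 2.7 and Remark 2.1. ∎

## 3. Operadic properties of the Thomason adjunction

We now express cell attachments of algebras and of operads in the form $M\otimes_JK$.

For an operad $O$ in $\mathcal V$, write $O(\mathbf c;d)$ for the component with a finite family $\mathbf c$ of input colors and output color $d$. Its points are the *operations*. Any operad that maps to a $\Sigma$-free operad is $\Sigma$-free. Let $\mathsf{Alg}_O$ be the category of $O$-algebras in $\mathcal V$, and let $F_aK$ be the free algebra on $K$ placed in color $a$.

**Definition 3.1.** (Berger–Moerdijk [2009], Pavlov–Scholbach [2018].) The *enveloping operad* functor $X\mapsto O_X$ is left adjoint to the functor that sends an operad under $O$, with the same colors, to its $O$-algebra of constants.

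Recall that the constants of $O_X$ form the algebra $X$ and that $\mathsf{Alg}_{O_X}\cong X/\mathsf{Alg}_O$. For the terminal algebra we obtain the operad $O_*$ of the introduction.

**Lemma 3.2.** Let $X\to X'$ be a cobase change of $F_aJ\to F_aK$, where $J\subset K$. Then
$$O_{X'}(\mathbf c;d)=M\otimes_JK,\qquad M(S)=O_X(\mathbf c\sqcup a^S;d).$$
If $O_X$ is $\Sigma$-free, then $M$ is free and $O_{X'}$ is $\Sigma$-free.

*Proof.* By adjunction, $O_{X'}$ is obtained from $O_X$ by freely adjoining $K$ as constants of color $a$ and then identifying $J$ with its image in $X_a$. The first step gives the components $\coprod_nM(n)\times_{\Sigma_n}K^n$.

The second step is the reflexive coequalizer of the two maps from the operad with $J\sqcup K$ adjoined to the operad with $K$ adjoined. Finite products in $\mathcal V$ commute with reflexive coequalizers, so this coequalizer is computed componentwise. It imposes exactly the relations (1).

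If $O_X$ is $\Sigma$-free, then $\mathrm{Aut}(\mathbf c)\times\Sigma_n$ acts freely on the points of $M(n)$. The points of $M\otimes_JK$ are given by (2) with $q=0$, so $\mathrm{Aut}(\mathbf c)$ acts freely on them. ∎

Let $O$ be an operad in $\mathsf{Cat}$. Recall that $\mathsf{Alg}_{\mathrm NO}$ has a right proper combinatorial model structure transferred from $\mathsf{sSet}$ (Berger–Moerdijk [2007.b, Theorem 2.1]). Applying $R$ and restricting along $\mathrm NO\to RO$ gives a functor $R:\mathsf{Alg}_O\to\mathsf{Alg}_{\mathrm NO}$. It preserves limits and filtered colimits, so it has a left adjoint $L$. By adjunction, $LF_aK=F_a\mathrm{cSd}^2K$.

**Proposition 3.3.** If $O$ is $\Sigma$-free, then the unit $Y\to RLY$ is a weak equivalence for every cofibrant $\mathrm NO$-algebra $Y$.

*Proof.* By passing to retracts, we may assume that $Y$ is a cell complex. The unit induces a natural map $(\mathrm NO)_Y\to R(O_{LY})$. We show by induction on the cells that it is a componentwise weak equivalence and that $(\mathrm NO)_Y$ and $O_{LY}$ are $\Sigma$-free.

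For the initial algebra the map is $\mathrm NO\to RO$. The successor step is Lemma 3.2 combined with Corollary 2.8. At limit stages, all the constructions commute with filtered colimits. The proposition follows by taking constants. ∎

We turn to operads with varying colors. Let $C_n[K]$ be the operad with colors $0,\dots,n$ freely generated by $K$ in the component $(1,\dots,n;0)$. The following theorem describes the simplicial side.

**Theorem 3.4.** (Cisinski–Moerdijk [2013.a, Theorem 1.14, §1.15, Proposition 1.24].) The category $\mathsf{Op}_{\mathsf{sSet}}$ has a right proper combinatorial model structure. Its weak equivalences, the *Dwyer–Kan equivalences*, are the componentwise weak equivalences that are essentially surjective after applying $\pi_0$. They are closed under filtered colimits.

The generating cofibrations are $\emptyset\to\eta$ and $C_n[\partial\Delta^m]\to C_n[\Delta^m]$. The generating acyclic cofibrations are $C_n[\Lambda^m_k]\to C_n[\Delta^m]$, together with certain acyclic cofibrations $\eta\to H$ of simplicial categories.

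The categories $\mathsf{Op}_{\mathcal V}$ are locally presentable. The functor $R:\mathsf{Op}_{\mathsf{Cat}}\to\mathsf{Op}_{\mathsf{sSet}}$ preserves limits and filtered colimits, so it has a left adjoint $L$. By adjunction, $L\eta=\eta$ and $LC_n[K]=C_n[\mathrm{cSd}^2K]$. For every $T$, we obtain an adjunction between $\mathsf{Op}_{\mathsf{sSet}}/RT$ and $\mathsf{Op}_{\mathsf{Cat}}/T$.

**Definition 3.5.** Fix a map $C_n[J]\to X$ in $\mathsf{Op}_{\mathcal V}$, sending the colors $0,\dots,n$ to $a_0,\dots,a_n$. Fix also colors $\mathbf c=(c_i)_{i\in I}$ and $d$ of $X$. For a finite set $S$, an *$S$-tree* is a function
$$t:I\sqcup S\to\{\mathrm{root}\}\sqcup(S\times\{1,\dots,n\})$$
such that iterating $t$ and the projection to $S$ leads from every element to the root. The elements of the target are called *slots*.

Give $i\in I$ the color $c_i$, each $s\in S$ the color $a_0$, the root the color $d$, and each slot $(s,k)$ the color $a_k$. Put
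$$M_X(S)=\coprod_{S\text{-trees }t}\ \prod_{\text{slots }v}X(t^{-1}(v);v).$$
This is a $J$-sequence. To substitute an element of $J$ at $s$, compose its image in $X$ with the operations in the slots $t(s)$ and $(s,1),\dots,(s,n)$.

**Lemma 3.6.** Let $X'=X\sqcup_{C_n[J]}C_n[K]$, where $J\subset K$. Then $X'$ has the same colors as $X$, and
$$X'(\mathbf c;d)=M_X\otimes_JK.$$
The sequence $M_X$ is free if $X$ is $\Sigma$-free. It is also free if $n\ge1$ and $X$ has no constants.

*Proof.* First let $J$ be empty. Take a formal composite of operations of $X$ and new operations from $K$. Compose adjacent operations of $X$ and insert identities, so that the two kinds alternate, with operations of $X$ at the root and at all inputs. If the new operations are indexed by $S$, the result is an element of $M_X(S)\times K^S$, unique up to reindexing. Grafting makes the objects $\coprod_kM_X(k)\times_{\Sigma_k}K^k$ into an operad, and evaluation of trees gives its universal property. The case of general $J$ follows by the reflexive coequalizer used in Lemma 3.2.

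Suppose that $1\ne\sigma\in\mathrm{Aut}(S)$ fixes a point $(t,(x_v))$ of $M_X(S)$. Choose an element $s$ moved by $\sigma$ as close to the root as possible. The slot $v=t(s)$ is fixed, so $\sigma$ permutes $t^{-1}(v)$ nontrivially and fixes $x_v$. Hence $X$ is not $\Sigma$-free.

Moreover, $\sigma$ fixes $I$ pointwise, so it fixes every element on a path from $I$ to the root. Thus no element of $I$ lies above $s$. If $n\ge1$, some slot above $s$ has empty preimage and so carries a constant. ∎

Call a morphism of simplicial operads a *rigid equivalence* if it is bijective on colors and a componentwise weak equivalence.

**Proposition 3.7.** Suppose $T\in\mathsf{Op}_{\mathsf{Cat}}$ is $\Sigma$-free or has no constants. Let $X\in\mathsf{Op}_{\mathsf{Cat}}/T$, and let $Y\to RX$ be a rigid equivalence. For every cofibration $Z\to Z'$ in $\mathsf{Op}_{\mathsf{sSet}}/RT$ and every map $Z\to Y$ over $RT$, the induced map
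$$Y\sqcup_ZZ'\to R(X\sqcup_{LZ}LZ')$$
is a rigid equivalence.

*Proof.* Consider the maps $Z\to Z'$ for which the assertion holds for all $X$ and $Y$. They are closed under cobase changes, transfinite compositions, and retracts with fixed domain. They include $\emptyset\to\eta$, which just adds a color.

It remains to treat $C_n[\partial\Delta^m]\to C_n[\Delta^m]$. If $T$ is $\Sigma$-free, so are $X$ and $Y$. If $T$ has no constants, neither do $X$ and $Y$, and $n\ge1$ because $C_n[\Delta^m]$ maps to $RT$. In both cases $M_X$ and $M_Y$ are free by Lemma 3.6. Since $R$ preserves products and coproducts, $M_Y\to RM_X$ is a termwise weak equivalence. Now apply Corollary 2.8. ∎

## 4. Nonexistence of model structures

This section gives one obstruction, from which all our negative results follow. Write $|C|$ for the geometric realization of $\mathrm NC$. Cohomology has rational coefficients.

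**Definition 4.1.** Let $\mathbb T$ be the two-dimensional torus, and fix $0\ne\omega\in H^2(\mathbb T)$. Put
$$\omega_n=\sum_{i=1}^n\mathrm{pr}_i^*\omega\in H^2(\mathbb T^n).$$
For $m\ge2$, let $Z_m$ be the poset $\{0,1\}\times\mathbb Z/m$ with relations $(0,s)<(1,s)$ and $(0,s)<(1,s+1)$. It is the face poset of a circle with $m$ edges. We identify $|Z_m^2|$ with $\mathbb T$, divided into $m^2$ equal squares.

For a functor $\mu:Y^p\to Y$, define $\mu_k:Y^{p^k}\to Y$ by $\mu_0=\mathrm{id}$ and $\mu_{k+1}=\mu\circ(\mu_k)^{\times p}$.

**Proposition 4.2.** Let $p$ be a prime, $Y$ a small category, and $\mu:Y^p\to Y$ a functor invariant under cyclic permutations. For every continuous map $u:\mathbb T\to|Y|$, there is $k$ such that $\omega_{p^k}$ is not pulled back from $H^2(|Y|)$ along
$$|\mu_k|\circ u^{\times p^k}:\mathbb T^{p^k}\to|Y|.$$

*Proof.* *Step 1: simplicial approximation.* Choose a weak equivalence to $Y$ from the face poset of a simplicial complex $K$, and lift $u$ up to homotopy to $u':\mathbb T\to|K|$. Let $m$ be a large power of $p$. By Lebesgue's lemma, for every vertex $v$ of the grid, $u'$ sends the squares containing $v$ into the open star of some vertex $\varphi(v)$ of $K$.

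Send each cell of the grid to the simplex spanned by the images under $\varphi$ of its vertices. This is a map of posets, and its realization is linearly homotopic to $u'$. We obtain a functor $f:Z_m^2\to Y$ with $|f|\simeq u$.

*Step 2: a symmetric poset.* Put $H=(\mathbb Z/m)^{\mathbb Z/p}$, with standard generators $e_i$. Let $D$ be the poset $\{0,1\}\times H$ with relations
$$(0,t)<(1,t+e_i)\qquad(i\in\mathbb Z/p).$$
We say that such an arrow has *direction* $i$. The formula $g(\epsilon,t)=(\epsilon,t_0)$ defines a functor $g:D\to Z_m$.

The group $\Gamma=(H\times H)\rtimes\mathbb Z/p$ acts on $D\times D$. Here $H\times H$ acts by translations, and $\mathbb Z/p$ shifts the coordinates in both factors at once. The order of $\Gamma$ is a power $p^k$ of $p$.

The functor $\mu_k$ is invariant under the $k$-fold wreath product of $\mathbb Z/p$, which is a Sylow $p$-subgroup of $\Sigma_{p^k}$. By Sylow's theorem, we can index the arguments of $\mu_k$ by $\Gamma$ so that $\mu_k$ is invariant under right translations. Then the functor
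$$\psi:D\times D\to Y,\qquad\psi(x)=\mu_k\Bigl(\bigl(f\circ(g\times g)(\gamma x)\bigr)_{\gamma\in\Gamma}\Bigr),$$
is $\Gamma$-invariant.

Consider the projection $D\times D\to\{0<1\}^2$. The group $\Gamma$ acts transitively on the objects over each vertex of this square and on the arrows over each of its four sides. Every arrow over the diagonal factors in both ways into arrows over the sides. Hence $\psi$ factors through the square, and $\psi^*$ vanishes on $H^2(|Y|)$.

*Step 3: a nonzero class.* The complex $|D|$ is a graph. Let $\alpha_i\in H^1(|D|)$ be the class of the cochain equal to $1$ on arrows of direction $i$ and $0$ on all other arrows. Then $\alpha_0$ is the pullback under $g$ of a nonzero class on the circle $|Z_m|$. Thus $(g\times g)^*\omega=\lambda\,\alpha_0\times\alpha_0$ for some $\lambda\ne0$.

Suppose that $\omega_{p^k}$ is pulled back from $\xi\in H^2(|Y|)$. Each $\alpha_i$ is invariant under translations, so
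$$0=\psi^*\xi=\sum_{\gamma\in\Gamma}\gamma^*(g\times g)^*\omega=\lambda\,|H|^2\sum_{i\in\mathbb Z/p}\alpha_i\times\alpha_i.\tag{3}$$
The zigzag
$$(0,0)<(1,e_0)>(0,e_0-e_1)<(1,2e_0-e_1)>\cdots$$
closes up after $2m$ arrows and defines a cycle $z$. We have $\alpha_0(z)=m$, $\alpha_1(z)=-m$, and $\alpha_i(z)=0$ for all other $i$. The last sum in (3) therefore takes the value $\pm2m^2$ on $z\times z$, a contradiction. ∎

For a poset $C$, let $\mathrm{SP}^nC$ be the poset of $\Sigma_n$-orbits in $C^n$. Here $[x]\le[y]$ if $x\le\sigma y$ for some permutation $\sigma$.

**Proposition 4.3.** For every $n$, there is $q$ such that, for $C=Z_q^2$, the class $\omega_n$ is pulled back along $\mathbb T^n=|C^n|\to|\mathrm{SP}^nC|$.

*Proof.* The class $\omega_n$ is $\Sigma_n$-invariant and rational, so it is pulled back along the quotient map $\pi:\mathbb T^n\to\mathbb T^n/\Sigma_n$. The target is a compact polyhedron. Embed it in a Euclidean space as a retract of its $\varepsilon$-neighborhood $\Omega$.

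Choose $q$ so large that $\pi$ sends each closed cell of the product grid on $\mathbb T^n$ to a set of diameter less than $\varepsilon$. Define a map $h$ from $|\mathrm{SP}^nC|$ to the Euclidean space by sending each vertex $[x]$ to $\pi(x)$ and extending affinely over simplices.

Every chain in $\mathrm{SP}^nC$ lifts to a chain in $C^n$, and the corresponding simplex lies in one closed cell. Thus, for each $\tau\in\mathbb T^n$, the image of $\tau$ under $\mathbb T^n\to|\mathrm{SP}^nC|$ followed by $h$ is within $\varepsilon$ of $\pi(\tau)$. It follows that $h$ takes values in $\Omega$ and that this composite is linearly homotopic to $\pi$ in $\Omega$. After retracting $\Omega$, we see that $\pi$ factors through $|\mathrm{SP}^nC|$ up to homotopy. ∎

**Definition 4.4.** An operad is *connected* if, for any two colors $c$ and $d$, some operation has output color $c$ and an input of color $d$. In particular, every single-colored operad is connected.

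For an operad $O$ in $\mathsf{Cat}$, let $F(C)$ be the free $O$-algebra on one copy of the category $C$ in each color. Write $\iota_d:C\to F(C)_d$ for the inclusions of the generators.

**Theorem 4.5.** Let $O$ be a connected operad in $\mathsf{Cat}$ that is not $\Sigma$-free. Let $\mathcal M$ be a category with weak equivalences, and let
$$\mathsf{Cat}\xrightarrow{\ \Phi\ }\mathcal M\xrightarrow{\ U\ }\mathsf{Alg}_O$$
be functors with the following properties:

- $U\Phi\cong F$;
- $U$ preserves weak equivalences;
- $\Phi(C)\to\Phi(*)$ is a weak equivalence whenever $C$ has a terminal object.

Then $\mathcal M[W^{-1}]$ does not have finite colimits. In particular, no model structure on $\mathcal M$ has these weak equivalences.

*Proof.* *Step 1: a cyclic operation.* Some operation of $O$ is fixed by a nontrivial permutation. Passing to a power, we may assume that the permutation has an orbit of prime size $p$, consisting of inputs of some color $c$. By connectedness, we can compose with another operation to obtain such an operation $o$ with output color $c$.

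Let $X$ be an algebra with a chosen object $x_d\in X_d$ in each color. Insert the $x_d$ into all inputs of $o$ outside the chosen orbit. This gives a cyclically invariant functor $\mu:X_c^p\to X_c$. Its iterate $\mu_k$ is obtained in the same way, by inserting the $x_d$ into all but $p^k$ inputs of an iterated composite $o_k$ of $o$. The operation $o_k$ does not depend on $X$.

*Step 2: a universal torus.* Suppose that $\mathcal K=\mathcal M[W^{-1}]$ has finite colimits. The functors $G_d=|U(-)_d|$ descend to functors from $\mathcal K$ to spaces, and the operations of $O$ act on them by natural transformations.

Let $Y\in\mathcal K$ be the colimit of the constant diagram with value $\Phi(*)$ indexed by the finite homotopy type $\mathbb T$. We represent $Y$ by an object of $\mathcal M$. The generator in $G_d\Phi(*)$ and the colimit cocone define maps $u_d:\mathbb T\to G_d(Y)$.

We claim that for every $C=Z_q^2$ there is a morphism $h:Y\to\Phi(C)$ in $\mathcal K$ such that $G_d(h)\circ u_d\simeq|\iota_d|$ for all $d$. Each slice $C/x$ has a terminal object, so the maps $\Phi(C/x)\to\Phi(*)$ are equivalences in $\mathcal K$. Taking colimits over $x\in C$ gives
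$$Y\simeq\operatorname*{colim}_{x\in C}\Phi(*)\xleftarrow{\ \simeq\ }\operatorname*{colim}_{x\in C}\Phi(C/x)\longrightarrow\Phi(C),$$
which defines $h$. The inclusions of generators give a commutative diagram of spaces
$$\begin{array}{ccccc}
\mathbb T&\xleftarrow{\ \simeq\ }&\operatorname{colim}_x|C/x|&\xrightarrow{\ \simeq\ }&|C|\\
\big\downarrow{\scriptstyle u_d}&&\big\downarrow&&\big\downarrow{\scriptstyle|\iota_d|}\\
G_d(Y)&\xleftarrow{\ \simeq\ }&G_d\bigl(\operatorname{colim}_x\Phi(C/x)\bigr)&\longrightarrow&G_d\Phi(C).
\end{array}$$
The middle space in the top row is the realization of the arrow category of $C$. The two top maps are target and source, which are homotopic. This proves the claim.

*Step 3: the contradiction.* Choose $y_d\in U(Y)_d$ in the component containing the image of $u_d$, and form $\mu$ on $U(Y)_c$. Choose $k$ for $u_c$ by Proposition 4.2. Let $n$ be the number of inputs of $o_k$, and choose $C=Z_q^2$ for this $n$ by Proposition 4.3.

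Pick $x\in C$, and form $\mu$ on $F(C)_c$ using the objects $\iota_d(x)$. Since $C$ is connected, $G_d(h)$ sends the component of $y_d$ to that of $\iota_d(x)$. Naturality of $o_k$ gives
$$G_c(h)\circ|\mu_k|\circ u_c^{\times p^k}\simeq|\mu_k\circ\iota_c^{\times p^k}|.\tag{4}$$

Forgetting operations and colors defines a functor $F(C)_c\to\coprod_l\mathrm{SP}^lC$. Its composite with $\mu_k\circ\iota_c^{\times p^k}$ is
$$C^{p^k}\to C^n\to\mathrm{SP}^nC,$$
where the first map appends copies of $x$. That first map pulls $\omega_n$ back to $\omega_{p^k}$. By Proposition 4.3, the class $\omega_{p^k}$ is therefore pulled back along the right side of (4). Hence it is pulled back along $|\mu_k|\circ u_c^{\times p^k}$, contrary to the choice of $k$. ∎

**Remark 4.6.** In our applications, the components of $\Phi(C)$ are coproducts of categories $E\times_GC^l$, where $G\subset\Sigma_l$ acts on a category $E$. Such constructions send natural transformations to natural transformations, through the diagonal $\{0<1\}\to\{0<1\}^l$. They therefore send $C\to*$ to a homotopy equivalence when $C$ has a terminal object. This verifies the third hypothesis of Theorem 4.5.

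## 5. Main theorems

We treat operads first, then algebras, and then strict $n$-categories.

**Theorem 5.1.** Let $T$ be an operad in $\mathsf{Cat}$.

(a) If $T$ is $\Sigma$-free or has no constants, then $\mathsf{Op}_{\mathsf{Cat}}/T$ has a proper combinatorial model structure whose weak equivalences and fibrations are created by $R$. The adjunction
$$L:\mathsf{Op}_{\mathsf{sSet}}/RT\rightleftarrows\mathsf{Op}_{\mathsf{Cat}}/T:R$$
is a Quillen equivalence.

(b) If $T$ is single-colored, is not $\Sigma$-free, and has a constant, then no model structure on $\mathsf{Op}_{\mathsf{Cat}}/T$ has the Dwyer–Kan equivalences as its weak equivalences.

*Proof.* (a) Let $Z\to Z'$ be an acyclic cofibration over $RT$, and let $LZ\to X$ be a map over $T$. In the composite
$$RX\to RX\sqcup_ZZ'\to R(X\sqcup_{LZ}LZ'),$$
the first map is an acyclic cofibration. The second is a weak equivalence by Proposition 3.7 with $Y=RX$. Taking $X$, $Y$, and $Z$ empty in Proposition 3.7 shows that the unit of every cofibrant object is a weak equivalence. Proposition 2.2(a) now gives everything except left properness.

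Consider the maps $i$ such that pushing out along any cobase change of $i$ preserves weak equivalences. They are closed under cobase changes and retracts. They are closed under transfinite compositions because weak equivalences are closed under filtered colimits. They include $\emptyset\to\eta$.

It remains to treat $C_n[A]\to C_n[B]$, where $A=\mathrm{cSd}^2\partial\Delta^m$ and $B=\mathrm{cSd}^2\Delta^m$. Let $X\to X_1$ be a Dwyer–Kan equivalence under $C_n[A]$. The set of $S$-trees depends only on $I$, $S$, and $n$, so $M_X\to M_{X_1}$ is a termwise weak equivalence of free sequences. By Proposition 2.7 and Lemmas 2.5 and 3.6, the induced map of pushouts is a componentwise weak equivalence. It is essentially surjective because $X\to X_1$ is and the pushouts add no colors.

(b) Such a model structure would induce one on the category $\mathcal M$ of factorizations $T\to X\to T$ of the identity. Let $U(X)$ be the $T$-algebra of constants of $X$ in the color coming from $T$. The functor $U$ preserves weak equivalences.

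Let $\Phi(C)=T_{F(C)}$ be obtained by freely adjoining $C$ to the constants of $T$. Its components are $\coprod_lT(n+l)\times_{\Sigma_l}C^l$. We map it to $T$ by sending $C$ to a fixed constant. Then $U\Phi=F$, and Theorem 4.5 with Remark 4.6 gives a contradiction. ∎

For $T=\eta$, the acyclic fibrations are the 2-functors that are surjective on objects and acyclic fibrations on hom-categories. The model structure is therefore the one of Pavlov [2022.b].

Recall the Barratt–Eccles operad $\mathcal E$, for which $\mathcal E(n)$ is the contractible groupoid with set of objects $\Sigma_n$.

**Corollary 5.2.** The category $\mathsf{Op}_{\mathsf{Cat}}$ has no model structure with the Dwyer–Kan equivalences. However, $\mathsf{Op}_{\mathsf{Cat}}/\mathcal E$ is a proper model category connected to $\mathsf{Op}_{\mathsf{sSet}}$ by Quillen equivalences, and the nerve induces an equivalence
$$\mathsf{Op}_{\mathsf{Cat}}[W^{-1}]\simeq\mathsf{Op}_{\mathsf{sSet}}[W^{-1}].$$

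*Proof.* Apply Theorem 5.1 to the terminal operad and to $\mathcal E$. The components of $\mathcal E$ and $R\mathcal E$ are weakly contractible. So taking the product with these operads is a homotopy inverse to the forgetful functors
$$\mathsf{Op}_{\mathsf{Cat}}/\mathcal E\to\mathsf{Op}_{\mathsf{Cat}},\qquad\mathsf{Op}_{\mathsf{sSet}}/R\mathcal E\to\mathsf{Op}_{\mathsf{sSet}}.$$
The second forgetful functor is left Quillen, hence a Quillen equivalence. Both commute with $R$, and $\mathrm N\to R$ is a natural weak equivalence. ∎

Some authors call an operad reduced if its object of constants is terminal in every color. Denote the full subcategory of these operads by $\mathsf{Op}^*_{\mathcal V}$.

**Proposition 5.3.** The categories $\mathsf{Op}^*_{\mathsf{sSet}}$ and $\mathsf{Op}^*_{\mathsf{Cat}}$ have combinatorial model structures with the Dwyer–Kan equivalences. The second is proper, and $R$ is a right Quillen equivalence between them.

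*Proof.* These subcategories are closed under limits and filtered colimits, so they are reflective and locally presentable. Let $\rho$ be the reflector. It sends $C_0[J]\to C_0[K]$ to an isomorphism.

For $n\ge1$, the formula of Lemma 3.6 also computes cobase changes of $\rho C_n[J]\to\rho C_n[K]$, provided we keep only the trees in which every element of $S$ lies on a path from $I$ to the root. Indeed, any other branch has no inputs and equals the unique constant of its color. The resulting sequences are free, since an automorphism of such a tree fixes $I$ and hence $S$.

Let $X^+$ be obtained from $X$ by discarding its constants. For $n=1$, the trees just described are also the ones that contribute to $M_{X^+}$ in positive arity. Hence $X\mapsto X^+$ turns cobase changes of $\rho(i)$ into cobase changes of $i$, for every cofibration $i$ of simplicial categories. In particular, cobase changes of $\rho\eta\to\rho H$ are weak equivalences. So are cobase changes of $\rho C_n[\Lambda^m_k]\to\rho C_n[\Delta^m]$, by Lemma 2.5.

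Proposition 2.2(a) thus transfers the model structure of Theorem 3.4 to $\mathsf{Op}^*_{\mathsf{sSet}}$. The proofs of Proposition 3.7 and Theorem 5.1(a) use the hypothesis on $T$ only to obtain free sequences. They now apply with the restricted sets of trees. ∎

**Theorem 5.4.** Let $O$ be an operad in $\mathsf{Cat}$, and equip $\mathsf{Alg}_O$ with the colorwise Thomason weak equivalences.

(a) If $O$ is $\Sigma$-free, then the nerve induces an equivalence $\mathsf{Alg}_O[W^{-1}]\to\mathsf{Alg}_{\mathrm NO}[W^{-1}]$.

(b) If $O_*$ is $\Sigma$-free, then the Thomason model structure transfers to a right proper combinatorial model structure on $\mathsf{Alg}_O$, and $L:\mathsf{Alg}_{\mathrm NO}\rightleftarrows\mathsf{Alg}_O:R$ is a Quillen equivalence.

(c) If $O$ is connected and not $\Sigma$-free, then $\mathsf{Alg}_O[W^{-1}]$ does not have finite colimits. In particular, it is not equivalent to $\mathsf{Alg}_{\mathrm NO}[W^{-1}]$.

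(d) If $O$ is connected and $O_*$ is not $\Sigma$-free, then no model structure on $\mathsf{Alg}_O$ has these weak equivalences.

*Proof.* (a) Combine Propositions 3.3 and 2.2(b), taking $Q$ to be a cofibrant replacement functor. The functors $\mathrm N$ and $R$ agree on localizations.

(b) The operad $O$ and all the operads $O_X$ map to $O_*$, so they are $\Sigma$-free. Let $X\to X'$ be a cobase change of $F_aA\to F_aB$, where $A=\mathrm{cSd}^2\Lambda^m_k$ and $B=\mathrm{cSd}^2\Delta^m$. By Lemma 3.2, each map $X_d\to X'_d$ has the form $M(\emptyset)\to M\otimes_AB$ with $M$ free. It is a weak equivalence by Proposition 2.7 and Lemma 2.5. Now apply Propositions 2.2(a) and 3.3.

(c) Apply Theorem 4.5 with $\Phi=F$ and $U=\mathrm{id}$.

(d) Such a model structure would induce one on $*/\mathsf{Alg}_O\cong\mathsf{Alg}_{O_*}$. The operad $O_*$ is connected, so this contradicts (c). ∎

**Example 5.5.** Any map $O\to\mathcal E$ extends to $O_*$, because $\mathcal E(0)$ is terminal. So (b) applies whenever $O$ maps to $\mathcal E$. Equivalently, it applies whenever the operad of objects of $O$ maps to the associative operad.

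This covers all nonsymmetric colored operads. It also covers the operads for permutative, symmetric monoidal, and braided monoidal categories, and for the $n$-fold monoidal categories of Balteanu–Fiedorowicz–Schwänzl–Vogt [2003.b]. In each case the morphisms preserve the structure strictly.

By (c), strictly commutative monoids in $\mathsf{Cat}$ have no model structure with the Thomason weak equivalences.

The conditions in (a) and (b) are different. The colored operad whose algebras are single-colored operads is $\Sigma$-free, so (a) applies to it. Its algebras have no model structure with these weak equivalences, by the proof of Theorem 5.1(b) with $T$ terminal.

For parallel $(n-2)$-cells $f$ and $g$ of a strict $n$-category $X$, let $X(f,g)$ be the category of $(n-1)$-cells and $n$-cells from $f$ to $g$. Call a strict $n$-functor a *local Thomason equivalence* if it induces weak equivalences on all these categories.

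**Theorem 5.6.** Let $n\ge3$. Let $W$ be a class of local Thomason equivalences that contains all those that are bijective on cells of dimension at most $n-2$. Then no model structure on strict $n$-categories has $W$ as its class of weak equivalences. This applies in particular to the iterated Dwyer–Kan equivalences.

*Proof.* Such a model structure would induce one on the category $\mathcal M$ of pointed strict $n$-categories. Put $U(X,x)=X(1_x,1_x)$, where $1_x$ is the identity $(n-2)$-cell of the base point. Since $n\ge3$, this is a commutative monoid in $\mathsf{Cat}$ by the Eckmann–Hilton argument. The functor $U$ preserves weak equivalences.

Let $\Phi(C)$ have a single cell in each dimension at most $n-2$, with $U\Phi(C)$ the free commutative monoid on $C$. Apply Theorem 4.5 and Remark 4.6 to the commutative operad. ∎

We finish by showing that connectedness cannot be omitted from Theorem 5.4(c).

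**Proposition 5.7.** Let $O$ have two colors $a$ and $b$, and let its only nonidentity operation be a commutative operation $(a,a)\to b$. Although $O$ is not $\Sigma$-free, the nerve induces an equivalence $\mathsf{Alg}_O[W^{-1}]\to\mathsf{Alg}_{\mathrm NO}[W^{-1}]$.

*Proof.* Let $P$ be the face poset of a simplicial complex. We first show that
$$(\mathrm NP)^2/\Sigma_2\to\mathrm N(P^2/\Sigma_2)\tag{5}$$
is a weak equivalence. If $(x,x')$ lies below both $(y,y')$ and $(y',y)$, then both arrows factor through $(z,z)$, where $z=x\vee x'$. They therefore have the same image in $P^2/\Sigma_2$. It follows that this quotient category is the poset $\mathrm{SP}^2P$.

As in Quillen's Theorem A, both sides of (5) are homotopy colimits of the preimages of the nerves of the principal upper sets of $\mathrm{SP}^2P$. So it suffices to show that these preimages are weakly contractible. Put $P_x=\{y:y\ge x\}$ and $Z=P_x\cap P_{x'}$. The preimage for $[x,x']$ is the pushout of
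$$\mathrm N(P_x\times P_{x'})\hookleftarrow(\mathrm NZ)^2\to(\mathrm NZ)^2/\Sigma_2.$$
The poset $Z$ is empty or has a least element, and in both cases the pushout is weakly contractible.

Now let $Y$ be a simplicial algebra. Choose functorially a weak equivalence $K\to Y_a$ with $K$ the nerve of a poset, for example by replacing the category of simplices of $Y_a$ cofibrantly. Use the small object argument to factor $K^2/\Sigma_2\to Y_b$ as a relative cell complex followed by a weak equivalence. This gives a natural weak equivalence $QY\to Y$, where $QY$ is obtained from $F_aK=(K,K^2/\Sigma_2)$ by attaching cells of color $b$.

The poset $P=\mathrm{cSd}^2K$ is the face poset of a simplicial complex. Symmetric squares of simplicial sets preserve weak equivalences, so (5) shows that the unit of $F_aK$ is a weak equivalence. The sequences that describe attachments of color $b$ are empty for $|S|\ge2$, hence free. By Corollary 2.8, the unit of $QY$ is a weak equivalence as well. Proposition 2.2(b) completes the proof. ∎

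## References

[1980] Robert W. Thomason. Cat as a closed model category. Cahiers de topologie et géométrie différentielle 21:3 (1980), 305–324.

[1982] Robert W. Thomason. First quadrant spectral sequences in algebraic K-theory via homotopy colimits. Communications in Algebra 10:15 (1982), 1589–1668.

[1994] Jiří Adámek, Jiří Rosický. Locally presentable and accessible categories. London Mathematical Society Lecture Note Series 189 (1994).

[1995] Robert W. Thomason. Symmetric monoidal categories model all connective spectra. Theory and Applications of Categories 1:5 (1995), 78–118.

[1999.a] Mark Hovey. Model categories. Mathematical Surveys and Monographs 63 (1999).

[1999.b] Denis-Charles Cisinski. La classe des morphismes de Dwyer n'est pas stable par rétractes. Cahiers de topologie et géométrie différentielle catégoriques 40:3 (1999), 227–231.

[2003.a] Philip S. Hirschhorn. Model categories and their localizations. Mathematical Surveys and Monographs 99 (2003).

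[2003.b] Cornel Balteanu, Zbigniew Fiedorowicz, Roland Schwänzl, Rainer M. Vogt. Iterated monoidal categories. Advances in Mathematics 176 (2003), 277–349. arXiv:math/9808082.

[2006] Anthony D. Elmendorf, Michael A. Mandell. Rings, modules, and algebras in infinite loop space theory. Advances in Mathematics 205:1 (2006), 163–228.

[2007.a] Julia E. Bergner. A model category structure on the category of simplicial categories. Transactions of the American Mathematical Society 359:5 (2007), 2043–2058.

[2007.b] Clemens Berger, Ieke Moerdijk. Resolution of coloured operads and rectification of homotopy algebras. Contemporary Mathematics 431 (2007), 31–58.

[2009] Clemens Berger, Ieke Moerdijk. On the derived category of an algebra over an operad. Georgian Mathematical Journal 16:1 (2009), 13–28.

[2010.a] George Raptis. Homotopy theory of posets. Homology, Homotopy and Applications 12:2 (2010), 211–230.

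[2010.b] Michael A. Mandell. An inverse K-theory functor. Documenta Mathematica 15 (2010), 765–791.

[2013.a] Denis-Charles Cisinski, Ieke Moerdijk. Dendroidal sets and simplicial operads. Journal of Topology 6:3 (2013), 705–756. arXiv:1109.1004.

[2013.b] Zbigniew Fiedorowicz, Manfred Stelzer, Rainer M. Vogt. Homotopy colimits of algebras over Cat-operads and iterated loop spaces. Advances in Mathematics 248 (2013). arXiv:1109.0265.

[2014] Dimitri Ara, Georges Maltsiniotis. Vers une structure de catégorie de modèles à la Thomason sur la catégorie des $n$-catégories strictes. Advances in Mathematics 259 (2014), 557–654.

[2016.a] Zbigniew Fiedorowicz, Manfred Stelzer, Rainer M. Vogt. Rectification of weak product algebras over an operad in Cat and Top and applications. Algebraic & Geometric Topology 16 (2016). arXiv:1311.2817.

[2016.b] Philip Hackney, Marcy Robertson, Donald Yau. Relative left properness of colored operads. Algebraic & Geometric Topology 16 (2016). arXiv:1411.4668.

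[2017] Michael Batanin, Clemens Berger. Homotopy theory for algebras over polynomial monads. Theory and Applications of Categories 32:6 (2017), 148–253.

[2018] Dmitri Pavlov, Jakob Scholbach. Admissibility and rectification of colored symmetric operads. Journal of Topology 11:3 (2018), 559–601.

[2019] Denis-Charles Cisinski. Higher categories and homotopical algebra. Cambridge Studies in Advanced Mathematics 180 (2019).

[2022.a] Tobias Lenz. Genuine vs. naïve symmetric monoidal $G$-categories. arXiv:2203.02277.

[2022.b] Dmitri Pavlov. The enriched Thomason model structure on 2-categories. arXiv:2208.02954.

[2026] OpenAI. Thomason model structures in every strict higher dimension. Preprint, September 25, 2026. github.com/openai/math.
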